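\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,mathrsfs}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
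\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear dependence on elliptic curves]{Finiteness and distribution of linear dependences on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic subgroup $C$ of order $N$ of an elliptic curve is called exceptional if the functions with divisors $N\cdot P-N\cdot O$, for $P\in C$, are linearly dependent. Brock, Jordan, Poonen, Scholl, and Wetherell showed that for a fixed odd $N$ only finitely many curves have such a subgroup. We let $N$ vary, in characteristic $0$. Apart from finitely many curves with complex multiplication, every elliptic curve has only finitely many exceptional subgroups. For non-CM curves over number fields, their orders are bounded in terms of the index of the adelic Galois image alone. As $N\to\infty$, the exceptional curves become equidistributed for an explicit measure, whose support is the closure of the set of tori whose Green function has five critical points. We also show that for an odd prime $p$ and a general curve, any $p$ of the $p^2$ functions attached to the $p$-torsion points are linearly independent.
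\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $E$ be an elliptic curve, with origin $O$, over an algebraically closed field of characteristic $0$. Given $N\ge1$ and $P\in E[N]$, choose a function $s_P$ whose divisor is $N\cdot P-N\cdot O$. These $N^2$ functions lie in the $N$-dimensional space $\Gamma(E,\OO(N\cdot O))$. Call a cyclic subgroup $C\subset E$ of order $N$ \defi{exceptional} if the $s_P$ with $P\in C$ fail to form a basis.

Brock, Jordan, Poonen, Scholl, and Wetherell \cite{BJPSW} asked which subgroups are exceptional. They proved that for each odd $N$, finitely many points $(E,C)$ of $Y_0(N)$ are. For prime $N>3$ they bounded the number of these points, and conjectured an exact count. Their results concern one $N$ at a time. To understand a given curve, one must consider all $N$ together.

\begin{question}\label{Q:main}
Can an elliptic curve have infinitely many exceptional subgroups?
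\end{question}

The curve with $j=0$ does (Example~\ref{E:j=0}). Our first theorem says that at most finitely many other curves do.

\begin{theorem}\label{T:finite}
There is a finite set $\calJ$ of CM $j$-invariants such that every $E$ with $j(E)\notin\calJ$ has only finitely many exceptional subgroups.
\end{theorem}

In the absence of complex multiplication, the finiteness is uniform. If $E$ is defined over a number field $K$, define its \defi{index} to be the index in $\GL_2(\Zhat)$ of the image of $\Gal(\overline K/K)$ acting on the torsion points. Serre \cite{Serre} proved that the index of a non-CM curve is finite.

\begin{theorem}\label{T:uniform}
For each $I\ge1$ there is a number $N_0(I)$ with the following property. If $E$ is an elliptic curve of index at most $I$ over any number field, then every exceptional subgroup of $E$ has order at most $N_0(I)$.
\end{theorem}

The bound involves neither the field nor the height of $E$, and the subgroup need not be defined over $K$.

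\begin{corollary}\label{C:almost all}
When elliptic curves over $\Q$ are ordered by naive height, $100\%$ of them have no exceptional subgroup of any order.
\end{corollary}

\begin{remark}
The index is conjectured to be bounded on the non-CM curves over a given number field $K$. If it is, then Theorem~\ref{T:uniform} and Proposition~\ref{P:polynomial} show that there are only finitely many exceptional pairs $(E,C)$ with $E$ non-CM and $j(E)\in K$.
\end{remark}

We next describe where the exceptional curves lie. Let $D_N$ be the divisor on the complex $j$-line formed by the exceptional pairs $(E,C)$ with $\#C=N$. Each pair is counted with the order of vanishing of the determinant of the $s_P$, as in Section~\ref{S:Green}. Let $\psi(N)=N\prod_{p\mid N}(1+1/p)$.

The \defi{Green function} $G$ of $E=\C/\Lambda$ is the solution of $-\Delta G=\delta_O-1/\operatorname{area}(E)$ that has mean $0$. Lin and Wang \cite{LW10} discovered that $G$ has either three or five critical points, and that it has five exactly when $\Delta u+e^u=8\pi\delta_O$ has a solution on $E$. Let $\Omega\subset\C$ be the set of $j$-invariants for which there are five. View $m=-2\pi\min G$ as a function of $j$.

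\begin{theorem}\label{T:equidistribution}
As $N\to\infty$, we have $\deg D_N\sim N^2\psi(N)/24$, and $D_N/\deg D_N$ converges weakly to the probability measure
\[
 \nu=\frac{12}{\pi}\,\Delta m .
\]
The support of $\nu$ is the closure of $\Omega$. On $\Omega\setminus\{0\}$ we have $\nu=24\,|dr\wedge ds|$, where $r+s\tau$, with $r,s\in\R$, is a minimum point of the Green function of $\C/(\Z+\Z\tau)$.
\end{theorem}

Finally, for prime $N$ the generic independence proved in \cite{BJPSW} extends from subgroups to arbitrary subsets.

\begin{theorem}\label{T:general position}
Let $p$ be an odd prime. For all but finitely many values of $j(E)$, any $p$ of the $p^2$ functions $s_P$ with $P\in E[p]$ are linearly independent. This holds in particular if $E$ has good supersingular reduction over a finite unramified extension of $\Q_p$.
\end{theorem}

Thus the hyperosculating hyperplanes of a general elliptic normal curve of degree $p$ are in general position. They form an orbit of the Heisenberg group. The orbit of a \emph{generic} vector is in general position by \cite{LPW,Malikiosis}, but those results do not apply to the one-parameter family of vectors that occurs here.

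We begin, as in \cite{BJPSW}, by decomposing $\Gamma(E,\OO(N\cdot O))$ into eigenlines for $C$. To prove Theorem~\ref{T:uniform}, we use Galois to move $C$ onto a closed geodesic, and estimate an integral along a parallel geodesic by the saddle point method. The difficulty is that several saddle points may cancel. Sections \ref{S:compact}--\ref{S:fast} show that the geodesic can be chosen so that they do not, even when $E$ degenerates. Sections \ref{S:Gaussian} and~\ref{S:measure} treat the opposite situation, in which $C$ is spread evenly over $E$, and prove Theorems \ref{T:finite} and~\ref{T:equidistribution}. Passing from growth to zeros by potential theory is a standard method; see \cite{Rudnick} for modular forms. Zeros of the theta series of a different family of lattices of growing rank are studied in \cite{Raveh}.

We do not determine $\calJ$ or compute $N_0(I)$, and we do not address the exact count conjectured in \cite{BJPSW}.

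\section{Notation}\label{S:notation}

By the Lefschetz principle we may work over $\C$, and we do so except in Section~\ref{S:general position}. Write $e(x)=e^{2\pi ix}$. For $\tau$ in the upper half plane $\HH$, put
\[
 Y=\im\tau,\qquad \rho^x=e(x\tau/2),\qquad \Lambda=\Z+\Z\tau,\qquad E_\tau=\C/\Lambda,\qquad R=(1+\tau)/2 .
\]
The \defi{real coordinates} of $z\in\C$ are the $r,s\in\R$ with $z=r+s\tau$. When $\tau$ varies, we use them to identify the lattices $\Lambda$ with one another, and likewise the tori $E_\tau$. The group $\SL_2(\Z)$ acts on real coordinates, preserving the form $\pair zw=\im(\bar zw)/Y$, for which $\pair1\tau=1$. Let $\Gamma(M)$ be the principal congruence subgroup of level $M$.

Let $\eta$ be the Dedekind eta function, and let
\[
 \vartheta(z)=\sum_{n\in\Z}\rho^{n^2}e(nz),\qquad g=\log\vartheta,\qquad \kappa(z)=e^{\pi isz}\vartheta(z).
\]
The function $\kappa$ is even, its zero set is $R+\Lambda$, and $\kappa(z)e^{\pi|z|^2/2Y}$ is entire. For $\lambda=a\tau+b\in\Lambda$,
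\begin{equation}\label{E:quasi}
 \kappa(z+\lambda)=\varepsilon(\lambda)e^{\pi i\pair\lambda z}\kappa(z),\qquad \varepsilon(\lambda)=(-1)^{ab}.
\end{equation}

For a lattice $L\subset\C$ of covolume $Y$, let $H_L$ be its Klein form, scaled so that $|H_L|^2$ has mean $1$. Thus $H_L(\zeta)e^{\pi|\zeta|^2/2Y}$ is an odd entire function, its zeros are simple and form the set $L$, and $H_L(\zeta+l)=\pm e^{\pi i\pair l\zeta}H_L(\zeta)$ for $l\in L$, with the plus sign exactly when $l\in2L$.

\section{Eigenvectors}\label{S:eigenvectors}

Let $V$ be the space of functions $f$ on $\C$ such that $f(z)e^{\pi N|z|^2/2Y}$ is entire and $f(z+\lambda)=\varepsilon(\lambda)^Ne^{\pi iN\pair\lambda z}f(z)$ for all $\lambda\in\Lambda$. Division by $\kappa^N$ identifies $V$ with $\Gamma(E_\tau,\OO(N\cdot R))$. Give $V$ the inner product $(f,h)=\int_{E_\tau}f\bar h\,dr\,ds$. The functions
\[
 \theta_n(z)=e^{\pi iNsz}\sum_{k\equiv n\bmod N}\rho^{k^2/N}e(kz),\qquad n\in\Z/N\Z,
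\]
form an orthogonal basis, and each has norm $(2NY)^{-1/4}$. We have $\kappa^N=\sum_nv_n\theta_n$, where
\begin{equation}\label{E:v}
 v_n=v_{-n}=\sum_{k_1+\dots+k_N=n}\rho^{k_1^2+\dots+k_N^2-n^2/N}.
\end{equation}
These are the classical theta series of the cosets of the root lattice $A_{N-1}$ in its dual.

For $w\in\C$, define $(T_wf)(z)=e^{\pi iN\pair wz}f(z-w)$. Then
\begin{equation}\label{E:Heisenberg}
 T_wT_{w'}=e^{\pi iN\pair w{w'}}T_{w+w'},\qquad T_{1/N}\theta_n=e(-n/N)\theta_n,\qquad T_{\tau/N}\theta_n=\theta_{n-1}.
\end{equation}
For $w\in\frac1N\Lambda$, the operator $T_w$ is unitary on $V$, and $T_w\kappa^N/\kappa^N$ is, up to a scalar, the translate of $s_w$ by $R$.

Every cyclic subgroup $C$ of order $N$ is generated by $\lambda/N$ for some primitive vector $\lambda=a\tau+b$ of $\Lambda$. Choose $\lambda^*\in\Lambda$ with $\pair\lambda{\lambda^*}=1$. After adding $\lambda$ to it if necessary, we have $\varepsilon(\lambda^*)=1$. Let $\Lambda_C=\Lambda+\Z\lambda/N$.

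\begin{lemma}\label{L:eigen}\hfill
\begin{enumerate}[\upshape (a)]
\item The eigenvalues of $T_{\lambda/N}$ on $V$ are the $e(\mu)$ with $\mu\in\frac{ab}2+\frac1N\Z$, and they are simple.
\item The divisor of an eigenvector for $e(\mu)$ is the unique coset $U=u+C$ whose points sum to $NR$ and for which $\pair\lambda u\equiv\mu+\frac12\pmod\Z$. It is contained in $E[2N]$. A unit eigenvector is
\[
 h_U(z)=e^{\pi iN\pair uz}H_L\bigl(\sqrt N(z-u)\bigr),\qquad L=\sqrt N\Lambda_C.
\]
\item A linear form $\ell$ on $V$ satisfies $\ell\circ T_{\lambda/N}=e(\mu)\ell$ if and only if the numbers $\ell(n)=\ell(\theta_n)$ satisfy
\begin{equation}\label{E:recurrence}
 e\Bigl(\frac{b(a-2n)}{2N}\Bigr)\ell(n-a)=e(\mu)\ell(n).
\end{equation}
A nonzero solution is supported on one class modulo $\gcd(a,N)$, and has constant absolute value there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $T_{\lambda/N}^N=\varepsilon(\lambda)^N$, and conjugation by $T_{\lambda^*/N}$ multiplies $T_{\lambda/N}$ by a primitive $N$th root of unity.

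(b) The divisor is $C$-invariant and linearly equivalent to $N\cdot R$, so it is a coset with sum $NR$. The sum of the points of $C$ lies in $E[2]$, so $2Nu=0$. The quotient of the eigenvector by the displayed function is entire, with periodic absolute value, hence constant. Since $\lambda/N\notin2\Lambda_C$, the commutation rule in \eqref{E:Heisenberg} shows that the eigenvalue is $-e(\pair\lambda u)$. Uniqueness holds because $\pair\lambda\cdot$ is injective on $E[N]/C$.

(c) The recurrence follows from \eqref{E:Heisenberg}. The restriction of a solution to a class modulo $\gcd(a,N)$ is again a solution, so by (a) only one restriction is nonzero.
\end{proof}

We call $(C,U)$ the \defi{pair attached to} $(\lambda,\mu)$. In real coordinates it does not depend on $\tau$, and neither does \eqref{E:recurrence}. Fix a solution with $\sum|\ell(n)|^2=1$, and define a holomorphic function on $\HH$ by
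\[
 \Theta_{\lambda,\mu}(\tau)=\ell(\kappa^N)=\sum_n\ell(n)v_n(\tau).
\]
Then
\begin{equation}\label{E:inner}
 |\Theta_{\lambda,\mu}|=(2NY)^{1/4}\,|(\kappa^N,h_U)|.
\end{equation}
Up to a constant of absolute value $1$, this function depends only on $(C,U)$, so we also write it as $\Theta_{C,U}$. By Vandermonde's formula, the determinant of the vectors $T_{\lambda/N}^k\kappa^N$, for $0\le k<N$, in the basis $(\theta_n)$ is a nonzero constant times $\prod_U\Theta_{C,U}$. Hence $C\subset E_\tau$ is exceptional if and only if $\Theta_{C,U}(\tau)=0$ for some $U$.

\begin{lemma}\label{L:nonzero}
No $\Theta_{\lambda,\mu}$ is identically zero.
\end{lemma}

\begin{proof}
First let $\lambda=\tau$, so that $\ell(0)\ne0$. As $Y\to\infty$, \eqref{E:v} shows that $v_0\to1$ and that the other $v_n$ tend to $0$. So $\langle\tau/N\rangle\subset E_\tau$ is not exceptional for large $Y$. A change of basis of $\Lambda$ now gives, for every $\lambda$, a point of $\HH$ at which $\langle\lambda/N\rangle$ is not exceptional.
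\end{proof}

For any real $\mu$, define a function of $t\in\R$ by
\[
 F(t)=\kappa(\mu\lambda^*+t\lambda)\,e^{\pi i\mu t}.
\]
It is $\vartheta(\mu\lambda^*+t\lambda)$ times the exponential of a quadratic polynomial, so it extends to an entire function of $t$. It does not depend on $N$. As $t$ runs over $\R/\Z$, the point $\mu\lambda^*+t\lambda$ traces the closed geodesic $\pair\lambda z\equiv\mu\pmod\Z$ on $E_\tau$. The next lemma is a version of the description of theta functions by Bohr--Sommerfeld circles in geometric quantization.

\begin{lemma}\label{L:integral}\hfill
\begin{enumerate}[\upshape (a)]
\item For $t\in\C$, we have $|F(t)|=|\kappa(\mu\lambda^*+t\lambda)|\exp\bigl(\frac\pi Y(|\lambda|\im t)^2\bigr)$.
\item If $2\mu\in\Z$, then $F$ is even.
\item If $\mu\in\frac{ab}2+\frac1N\Z$, then $F^N$ has period $1$. If moreover $\Theta_{\lambda,\mu}(\tau)=0$, then $\int_0^1F^N\,dt=0$.
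\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $z=\mu\lambda^*+t\lambda$ and $y=\im t$, the definitions give $F(t)=\kappa(z)\exp(\pi i\mu t-\pi iy\bar\lambda z/Y)$. The real part of the exponent is $\pi y(\pair\lambda z-\mu)=\pi y^2|\lambda|^2/Y$.

(b) Use the evenness of $\kappa$, and apply \eqref{E:quasi} to the vector $2\mu\lambda^*$, on which $\varepsilon$ is $1$.

(c) For each $f\in V$, the function $f(\mu\lambda^*+t\lambda)e^{\pi iN\mu t}$ on $\R$ has period $1$. Replacing $f$ by $T_{\lambda/N}f$ shifts it by $1/N$ and multiplies it by $e(\mu)$. Its integral is therefore a constant multiple of $\ell(f)$.
\end{proof}

\section{The Green function}\label{S:Green}

The product formula for $\vartheta$ gives
\begin{equation}\label{E:Green}
 |\kappa(z)/\eta(\tau)|=e^{-2\pi G(z-R)},\qquad\text{so}\qquad m=\max_z\log|\kappa(z)/\eta(\tau)|.
\end{equation}
The three points of order $2$ are always critical points of $G$. We use the following results; all of them are stated in \cite[\S1.1]{CFL}.

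\begin{theorem}\label{T:LW}\hfill
\begin{enumerate}[\upshape (a)]
\item The function $G$ has three or five critical points \cite{LW10}.
\item If it has five, then the two that are not of order $2$ are its only minimum points \cite{LW17}, and they are nondegenerate \cite[\S2]{BE}, \cite[Theorem~1.2]{CFL}.
\item If $\re\tau=0$, then it has three, all nondegenerate \cite{LW10}.
\end{enumerate}
\end{theorem}

If there are three critical points, only one is a minimum. Indeed, their indices sum to $-1$ by the Poincar\'e--Hopf theorem, and each index is at least $-1$ because the Hessian has nonzero trace. In all cases, then, the maximum of $|\kappa|$ on $E_\tau$ is attained on a set $\{\pm z_0\}$. Either $2z_0=0$, or $j(E_\tau)\in\Omega$ and the maxima are nondegenerate. Near $z_0$ we have
\begin{equation}\label{E:local}
 e^{-\pi i\pair{z_0}w}\kappa(z_0+w)=\kappa(z_0)\exp\Bigl(\frac\pi{2Y}\bigl(-|w|^2+\alpha w^2+\beta w^3+\cdots\bigr)\Bigr),
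\end{equation}
where the omitted terms are holomorphic. Here $|\alpha|\le1$, with strict inequality exactly when the maximum is nondegenerate. If $2z_0=0$, the series is even. If $2z_0\ne0$, then $\beta\ne0$, since $\beta$ is a nonzero multiple of $g'''(z_0)=-\wp'(z_0-R)$.

Let $\Pi_N=\prod\Theta_{C,U}/\eta^{N-1}$, where the product is over all $N\psi(N)$ pairs $(C,U)$.

\begin{proposition}\label{P:polynomial}
The function $\Pi_N^6$ is a nonzero polynomial in $j$ of degree at most $N(N-1)\psi(N)/4$. In particular, only finitely many $j$-invariants have an exceptional subgroup of order $N$, and they are algebraic.
\end{proposition}

\begin{proof}
Metrize $\OO(N\cdot O)$ so that the section $1$ has pointwise norm $e^{-2\pi NG}$. By \eqref{E:Green}, the numbers $|((\kappa/\eta)^N,h_U)|$ are the $L^2$ norms of the components of that section along the eigenlines for $C$. So their product over all $(C,U)$ depends only on $j$. The same is true of $Y^{1/4}|\eta|$, and hence, by \eqref{E:inner}, of $|\Pi_N|$. Thus $\Pi_N$ transforms by a character of $\operatorname{PSL}_2(\Z)$, whose order divides $6$. The degree bound holds because the $v_n$ are bounded as $Y\to\infty$. The finite set of roots is stable under automorphisms of $\C$, so its elements are algebraic.
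\end{proof}

The divisor $D_N$ of Theorem~\ref{T:equidistribution} is $1/6$ times the divisor of zeros of this polynomial. This gives the points $1728$ and $0$ their usual weights $1/2$ and $1/3$.

\section{Galois conjugates}\label{S:Galois}

Fix an even integer $M\ge2$. Each $\gamma\in\Gamma(M)$ is an automorphism of the real torus fixing $R$. By Lemma~\ref{L:eigen}(b), it sends the pair attached to $(\lambda,\mu)$ to the pair attached to $(\gamma\lambda,\mu)$.

\begin{theorem}\label{T:orbit}
If $N$ is sufficiently large in terms of $M$, then the functions $\Theta_{C,U}$, with $(C,U)$ ranging over any one $\Gamma(M)$-orbit, have no common zero in the standard fundamental domain for $\SL_2(\Z)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:uniform}, given Theorem~\ref{T:orbit}]
The group $\SL_2(\Zhat)$ is topologically finitely generated, so it has finitely many open subgroups of index at most $I$. Choose an even $M$ such that all of them contain $\Gamma(M)$.

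Let $E$ have index at most $I$ over $K\subset\C$. Write $E(\C)=E_\tau$ with $\tau$ in the fundamental domain. Every $\gamma\in\Gamma(M)$ acts on the torsion points as some automorphism of $\C$ over $K$ does. The equation $\Theta_{C,U}(\tau)=0$ is algebraic in nature: it says that the section of $\OO(N\cdot R)$ with divisor $N\cdot R$ lies in the span of the sections whose divisors are cosets of $C$ other than $U$. So if it holds for one pair, it holds on the $\Gamma(M)$-orbit of that pair. Theorem~\ref{T:orbit} then bounds $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:almost all}]
By Theorem~\ref{T:uniform} and Proposition~\ref{P:polynomial}, the curves of index $2$ that have an exceptional subgroup have finitely many $j$-invariants. They therefore have density $0$. By \cite{Jones}, the curves over $\Q$ of index $2$ have density $1$.
\end{proof}

We now prepare the proof of Theorem~\ref{T:orbit}.

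\begin{lemma}\label{L:move mu}
If the denominator of $\mu$ is sufficiently large in terms of $M$, then the orbit of the pair attached to $(\lambda,\mu)$ contains the pair attached to $(\lambda,\mu')$ for some $\mu'\in[1/8,3/8]$.
\end{lemma}

\begin{proof}
Let $c\equiv1\pmod M$ be prime to $2N$. Choose $\gamma\in\Gamma(M)$ with $c\gamma\lambda\equiv\lambda\pmod{2N\Lambda}$. Then $\gamma C=C$, and each $u\in\gamma U\subset E[2N]$ satisfies $\pair\lambda u\equiv c\pair{\gamma\lambda}u\equiv c\mu+\frac12$. So the orbit contains the pair attached to $(\lambda,c\mu)$.

Write $\mu=n/d$ in lowest terms. Then $cn$ runs through all units modulo $d$ that are congruent to $n$ modulo $\gcd(M,d)$. By inclusion-exclusion, the number of these in $[d/8,3d/8]$ is at least $\phi(d)/4M-d^{o(1)}$, which is positive for large $d$.
\end{proof}

Suppose that Theorem~\ref{T:orbit} is false. There are finitely many $\Gamma(M)$-orbits of primitive vectors. Using Lemma~\ref{L:move mu} and passing to a subsequence, we obtain one such orbit $\calA$ and a sequence of triples $(N,\tau,\mu)$ with the following properties.
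\begin{enumerate}[\upshape (i)]
\item $N\to\infty$, $|\re\tau|\le1/2$, and $\Theta_{\lambda,\mu}(\tau)=0$ for all $\lambda\in\calA$.
\item $\mu$ tends to a limit $\mu_\infty$, and if $2\mu_\infty\in\Z$, then $\mu$ is constant.
\item Either $\tau$ converges in $\HH$; or $Y\to\infty$ and $|\rho|\ge N^{-1/4}$; or $|\rho|\le N^{-1/4}$.
\end{enumerate}
The next three sections exclude the three alternatives in (iii). In them, limits are taken along this sequence, and we pass to subsequences freely. Each uses the saddle point method in the following form.

\begin{lemma}\label{L:saddle}
Let $f_i\to f$ be a uniformly convergent sequence of holomorphic functions on a neighborhood of a horizontal segment $\sigma\subset\C$. Suppose that $\re f$ attains its maximum on $\sigma$ only at an interior point $t_0$, and that $f'(t_0)=0$ and $\re f''(t_0)<0$. Then for large $i$, the function $f_i$ has a unique critical point $t_i$ near $t_0$. If $n_i\to\infty$, then
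\[
 \int_\sigma e^{n_if_i(t)}\,dt=(c+o(1))\,n_i^{-1/2}e^{n_if_i(t_i)},\qquad c=\sqrt{-2\pi/f''(t_0)}.
\]
\end{lemma}

\begin{proof}
Hurwitz's theorem gives $t_i\to t_0$. Translate $\sigma$ by $t_i-t_0$; the two connecting segments contribute an exponentially smaller amount. On the new segment, $\re(f_i(t)-f_i(t_i))\le-c'|t-t_i|^2$ for a fixed $c'>0$. Substitute $t=t_i+x/\sqrt{n_i}$ and apply dominated convergence.
\end{proof}

\section{Away from the cusp}\label{S:compact}

\begin{proposition}\label{P:contour}
Fix $\tau\in\HH$ and $\mu\in\R$. There exist $\lambda\in\calA$ and a closed polygonal path in $\C/\Z$, homotopic to $\R/\Z$, such that the following hold.
\begin{enumerate}[\upshape (a)]
\item The maximum of $|F|$ on the path is attained either at a single point $t_0$, or at two points $\pm t_0$. The latter occurs only if $2\mu\in\Z$.
\item Each such point is interior to a horizontal edge traversed from left to right, and there $(\log F)'=0$ and $\re(\log F)''<0$.
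\end{enumerate}
\end{proposition}

\begin{proof}
A long geodesic passes near $\pm z_0$ many times. We push each pass through a saddle point, and then compare the heights of these saddle points.

\emph{Step 1: the height of a saddle point.}
For $|\omega|=1$ and $\delta\in\R$, define a function of $\zeta$ near $0$ by
\[
 W(\zeta)=\log\left|\frac{\kappa(z_0+\omega\zeta)}{\kappa(z_0)}\right|+\frac\pi Y(\im\zeta-\delta)^2 .
\]
By \eqref{E:local},
\[
 W(\zeta)=\frac\pi{2Y}\re\bigl(2\delta^2+4i\delta\zeta-(1-\alpha\omega^2)\zeta^2+\beta\omega^3\zeta^3+\cdots\bigr).
\]
Restrict $\omega$ to a closed arc $J$ on which $\re(1-\alpha\omega^2)>0$. Choose $r_0>0$ small enough that the discs of radius $2r_0$ about the distinct maximum points embed disjointly in $E_\tau$, and that $W$ has negative second derivative in the real direction for $|\zeta|\le2r_0$. Being harmonic, $W$ is then convex in the imaginary direction. For small $\delta$ it has a critical point
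\[
 \zeta_\delta=\frac{2i\delta}{1-\alpha\omega^2}+O(\delta^2).
\]
The critical value $S(\omega,\delta)=W(\zeta_\delta)$ is real analytic in $(\omega,\delta)$, and
\begin{equation}\label{E:S}
 \frac{2Y}\pi S(\omega,\delta)=-\frac{2(1-|\alpha|^2)}{|1-\alpha\omega^2|^2}\,\delta^2+8\im\Bigl(\frac\beta{(\bar\omega-\alpha\omega)^3}\Bigr)\delta^3+O(\delta^4).
\end{equation}
For small $\delta\ne0$, convexity gives $S(\omega,\delta)\le W(\re\zeta_\delta+i\delta)<0$. So the first Taylor coefficient of $S$ in $\delta$ that does not vanish identically on $J$ has even degree, and after shrinking $J$ it is negative throughout $J$. There is then a $\delta_0>0$ such that for all $\omega\in J$, the function $S(\omega,\cdot)$ is strictly increasing on $[-\delta_0,0]$ and strictly decreasing on $[0,\delta_0]$.

If $2z_0=0$, then $S$ is even in $\delta$. If $2z_0\ne0$, then $|\alpha|<1$ and $\beta\ne0$. In that case $\bar\omega-\alpha\omega$ traces an ellipse about $0$, so we may also assume that the cubic coefficient in \eqref{E:S} has no zero on $J$.

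\emph{Step 2: the path.}
Let $\lambda\in\calA$ have direction $\omega=\lambda/|\lambda|$ in $J$, and put $\xi=\pair\lambda{z_0}$. Consider the rectangle of points $z_0+\omega\zeta$ with $|\re\zeta|<r_0$ and $|\im\zeta|<\delta_0$. The geodesic $\pair\lambda z\equiv\mu$ meets it in the segments $\im\zeta=\delta$ with
\[
 \delta=Yx/|\lambda|,\qquad x\in\mu-\xi+\Z,\qquad|\delta|<\delta_0 .
\]
If $2z_0\ne0$, consider also the opposite rectangle, consisting of the points $-(z_0+\omega\zeta)$. There the segments correspond to $x\in-\mu-\xi+\Z$. Near any of these segments, Lemma~\ref{L:integral}(a) says that $\log|F|=\log|\kappa(z_0)|+W$.

Replace each segment by the parallel segment through $\zeta_\delta$, joined to the old endpoints by vertical segments. On the new horizontal segment, $W$ has a unique maximum $S(\omega,\delta)$, at a point satisfying (b). If $\delta_0$ is small enough, then on the vertical segments and on the unchanged part of the geodesic we have $\log|F|\le\log|\kappa(z_0)|-c$, with $c>0$ independent of $\lambda$. If $|\lambda|$ is large, some segment has $S>-c$. It remains to choose a long $\lambda$ for which the largest value of $S$ occurs on just one segment or, when $2\mu\in\Z$, on two segments interchanged by $z\mapsto-z$.

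\emph{Step 3: the choice of $\lambda$.}
The directions of the vectors in any $\Gamma(M)$-orbit of primitive vectors are dense in the circle. So $\Lambda$ has a basis $\lambda_0,\lambda'$ with $\lambda_0\in\calA$ and with the direction of $\lambda'$ interior to $J$. The vectors $\lambda_k=\lambda_0+kM\lambda'$ lie in $\calA$, and their directions lie in $J$ for large $k$. Put $\xi_k=\pair{\lambda_k}{z_0}\in\R/\Z$.

Suppose that $2z_0=0$. The largest $S$ corresponds to the smallest $|x|$. This $x$ is unique unless $x=\pm1/2$. In that case $2\mu\in\Z$, because $2\xi_k=0$, and the two segments are interchanged by $z\mapsto-z$. So every large $k$ works.

Suppose that $2z_0\ne0$. Let $\mathcal X(\xi)=(\mu-\xi+\Z)\cup(-\mu-\xi+\Z)$. If $2\mu\notin\Z$, each small element of $\mathcal X(\xi_k)$ corresponds to one segment. If $2\mu\in\Z$, it corresponds to two opposite segments. So we need $x\mapsto S(\omega,Yx/|\lambda_k|)$ to have a unique maximum point in $\mathcal X(\xi_k)$. By monotonicity only $|x|\le1$ matters. The $\xi_k$ form an arithmetic progression, so if $2\xi_k\to0$, then $2\xi_k=0$ for all $k$. Hence along a subsequence, either $\xi_k$ is constant, or $\xi_k\to\xi$ with $2\xi\ne0$.

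If $\xi_k$ is constant, then for large $k$ the quadratic term of \eqref{E:S} selects the elements of least absolute value. If there are two of these, the cubic term selects one.

If $\xi_k\to\xi$ with $2\xi\ne0$, then $\mathcal X(\xi)$ has only one element of least absolute value. Indeed, suppose that $x$ and $-x$ were two. If they lie in the same progression, then $|x|=1/2$, and minimality forces the other progression to contain them too. So in any case we may take $x\equiv\mu-\xi$ and $-x\equiv-\mu-\xi$, which gives $2\xi=0$. Since $\mathcal X(\xi_k)$ is a small translate of $\mathcal X(\xi)$, the quadratic term selects a unique element for large $k$.
\end{proof}

Now suppose that $\tau\to\tau_\infty\in\HH$ along our sequence. Apply Proposition~\ref{P:contour} to $(\tau_\infty,\mu_\infty)$, and keep the resulting $\lambda$ and path fixed. The function $F$ for $(\tau,\mu)$ converges locally uniformly to the one for $(\tau_\infty,\mu_\infty)$. Compute $\int_0^1F^N\,dt$ along the path. By Lemma~\ref{L:saddle}, a short segment centered at $t_0$ makes a nonzero contribution. If there is a second maximum point $-t_0$, the opposite segment makes exactly the same contribution, by (ii) and Lemma~\ref{L:integral}(b). The rest of the path contributes exponentially less. So the integral is nonzero for large $N$, contradicting (i) and Lemma~\ref{L:integral}(c).

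\section{Approaching the cusp slowly}\label{S:slow}

Suppose that $Y\to\infty$ and $|\rho|\ge N^{-1/4}$. Then
\begin{equation}\label{E:slow}
 NY|\rho|^3\to\infty .
\end{equation}
Fix $\lambda=a\tau+b\in\calA$ with $a\ge3$, and put $\tau'=\lambda/a$. The vector $\lambda+aM$ also lies in $\calA$, and passing to it replaces $\tau'$ by $\tau'+M$. We show that $\int_0^1F^N\,dt\ne0$ for one of these two vectors.

For both of them, the geodesic crosses the circle $\R/\Z\subset E_\tau$ at the points $x_k=(k-\mu)/a$, for $k\in\Z/a\Z$. Cut it into the $a$ pieces $x_k+t\tau'$ with $|t|\le1/2$. By \eqref{E:quasi},
\begin{equation}\label{E:pieces}
 \int_0^1F^N\,dt=\frac1a\sum_k\epsilon_kK(x_k),\qquad K(x)=\int_{-1/2}^{1/2}\bigl(\vartheta(x+t\tau')e^{\pi i\tau't^2}\bigr)^N\,dt,
\end{equation}
where $|\epsilon_k|=1$. The range $|t|\ge1/4$ contributes at most $(3e^{-\pi Y/16})^N$ to $K(x)$. On a complex neighborhood of $[-1/4,1/4]$, the function $Y^{-1}(g(x+t\tau')+\pi i\tau't^2)$ tends uniformly to $-\pi t^2$. Lemma~\ref{L:saddle} gives
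\begin{equation}\label{E:K}
 K(x)=(1+o(1))\,(NY)^{-1/2}e^{N\Phi(x)},
\end{equation}
where $\Phi(x)=O(|\rho|)$ is the value of $g(z)+\pi i(z-x)^2/\tau'$ at its critical point near $x$. That point is the solution of
\[
 z=x-\frac{\tau'}{2\pi i}\,g'(z)
\]
with $z-x=O(Y|\rho|)$.

For $|\im z|\le1$ we have $g(z)=2\rho\cos2\pi z+O(|\rho|^2)$, and likewise for derivatives. Also $\tau'=iY+O(1)$. With $X=\cos2\pi x$, it follows that
\begin{align}
 \Phi(x)&=g(x)-\frac{\tau'}{4\pi i}g'(x)^2+O(Y^2|\rho|^3)=2\rho X-4\pi Y\rho^2(1-X^2)+O(|\rho|^2),\label{E:Phi}\\
 \frac{\partial\Phi(x)}{\partial\tau'}&=\frac i{4\pi}g'(z)^2=4\pi i\rho^2(1-X^2)(1+8\pi Y\rho X)+O(|\rho|^3).\label{E:dPhi}
\end{align}
In \eqref{E:dPhi} we hold $\tau$ fixed, and we have used $g'(z)=g'(x)\bigl(1-\frac{\tau'}{2\pi i}g''(x)\bigr)+O(Y^2|\rho|^3)$.

Let $X_k=\lim\cos2\pi x_k$. If $X_k=X_{k'}$ with $k\ne k'$, then $2\mu_\infty\in\Z$, so $\mu$ is constant and $x_{k'}\equiv-x_k$. The two corresponding terms of \eqref{E:pieces} are then equal, by Lemma~\ref{L:integral}(b), and we merge them. By \eqref{E:slow} and \eqref{E:K}, it suffices to show that one of the remaining numbers $\re\Phi(x_k)$ exceeds all the others by $\gg Y|\rho|^3$.

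We may assume that $\re\rho/(4\pi Y|\rho|^2)$ has a limit $X_*\in[-\infty,\infty]$. If $X_*$ is infinite, then \eqref{E:Phi} gives $\re\Phi(x_k)=2(X_k+o(1))\re\rho$, which suffices. If $X_*$ is finite, then $\rho^2\sim-|\rho|^2$, and
\[
 \re\Phi(x_k)=4\pi Y|\rho|^2\bigl(1+X_*^2-(X_k-X_*)^2+o(1)\bigr).
\]
This suffices unless there are two values $X_k<X_*<X_{k'}$ nearest to $X_*$. In that case these two terms dominate the others, for both vectors, and we must separate them from each other. Taking real parts in \eqref{E:dPhi} gives
\[
 \re\frac{\partial\Phi(x)}{\partial\tau'}=32\pi^2Y(\im\rho)^3\bigl((1-X^2)(X-X_*)+o(1)\bigr).
\]
So replacing $\tau'$ by $\tau'+M$ changes $\re\Phi(x_{k'})-\re\Phi(x_k)$ by
\[
 32\pi^2MY(\im\rho)^3\bigl((X_{k'}-X_*)(2-X_k^2-X_{k'}^2)+o(1)\bigr).
\]
We cannot have $(X_k,X_{k'})=(-1,1)$: since $a\ge3$, some other value would lie strictly between them, and so be nearer to $X_*$. Hence the change has absolute value $\gg Y|\rho|^3$, and the two terms are separated for at least one of $\lambda$ and $\lambda+aM$. This contradicts~(i).

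\section{Approaching the cusp quickly}\label{S:fast}

Suppose that $|\rho|\le N^{-1/4}$. The terms of \eqref{E:pieces} may now all have the same size. Instead of separating them, we average over many $\lambda$ so as to isolate a single $v_n$. Put $B=N^{19/20}$.

\begin{lemma}\label{L:v bounds}
For large $N$, we have $|v_n|\le|\rho|^{n/4}$ if $B\le n\le N/2$, and $|v_n|\ge|\rho|^n$ if $B\le n\le3B$.
\end{lemma}

\begin{proof}
Put $x=n/N\ge N^{-1/20}$, so that $|\rho|/x\to0$. View $\vartheta$ as a Laurent series in $y=\rho\,e(z)$, and let $c_n$ be the coefficient of $y^n$ in $\vartheta^N$. Then $v_n=\rho^{n(1-x)}c_n$. For $|y|\asymp x$ we have $\vartheta=1+y+O(|\rho|^2/x)=1+y+o(x)$.

Cauchy's estimate on $|y|=x$ gives $|c_n|\le(e^2/x)^n$. Since $e^2/x\le N^{1/16}\le|\rho|^{-1/4}$, this proves the upper bound. If $n\le3B$, then $x\to0$, and
\[
 c_n=\frac{x^{-n}}{2\pi}\int_{-\pi}^\pi e^{nf(t)}\,dt,\qquad f(t)=x^{-1}\log\vartheta\big|_{y=xe^{it}}-it\;\longrightarrow\;e^{it}-it .
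\]
Lemma~\ref{L:saddle} gives $|c_n|=x^{-n}e^{n(1+o(1))}\ge1$, which proves the lower bound.
\end{proof}

Fix $\lambda=a\tau+b\in\calA$ with $a>0$. Let $\ell$ solve \eqref{E:recurrence}, scaled to have absolute value $1$ on its support. For $k\in\Z$, the vector $\lambda+kaM$ lies in $\calA$, and the corresponding recurrence is solved by $\ell(n)e(-kMn^2/2N)$. So (i) gives $\sum_n\ell(n)v_ne(-kMn^2/2N)=0$ for all $k$. Write $n\sim n'$ if $N$ divides $\frac M2(n^2-n'^2)$. Fourier inversion in $k$ yields
\begin{equation}\label{E:class}
 \sum_{n\in\Z/N\Z,\ n\sim n_0}\ell(n)v_n=0\qquad\text{for every }n_0.
\end{equation}

Call an integer $n\in[B,3B]$ \defi{isolated} if $\pm n$ are the only integers $n'\sim n$ with $|n'|\le20B$. If $n$ is not isolated, then $\frac M2(n-n')(n+n')=kN$ for some $n'$ and some $k$ with $0<|k|\ll B^2/N$. By the divisor bound, each $k$ accounts for $N^{o(1)}$ values of $n$. So all but $o(B)$ integers in $[B,3B]$ are isolated. The support of $\ell$ has density at least $1/a$, so it contains an $n$ such that both $n$ and $n-a$ are isolated.

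Let $\ell^+(n)=\ell(n)+\ell(-n)$. We claim that $|\ell^+(n_0)|\ge1/N$ for some $n_0\in\{n,n-a\}$. The function $n\mapsto\ell(-n)$ satisfies \eqref{E:recurrence} with $-\mu$ in place of $\mu$. If $2\mu\in\Z$, it therefore equals $\pm\ell$. The minus sign would make $\Theta_{\lambda,\mu}$ vanish identically, contrary to Lemma~\ref{L:nonzero}, so $\ell^+=2\ell$. If $2\mu\notin\Z$, the two recurrences give
\[
 e\Bigl(\frac{b(a-2n)}{2N}\Bigr)\ell^+(n-a)-e(-\mu)\ell^+(n)=2i\sin(2\pi\mu)\,\ell(n),
\]
and $|\sin2\pi\mu|\ge2/N$ because $2\mu\in\frac1N\Z$. This proves the claim.

Apply \eqref{E:class} to this $n_0$. The terms $\pm n_0$ sum to $\ell^+(n_0)v_{n_0}$, and every other term has a representative with $20B<|n|\le N/2$. Lemma~\ref{L:v bounds} gives $|\rho|^{3B}/N\le N|\rho|^{5B}$, which is false for large $N$. This completes the proof of Theorem~\ref{T:orbit}, and with it the proof of Theorem~\ref{T:uniform}.

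\section{Gaussian limits}\label{S:Gaussian}

Consider a sequence of points $\tau_i\to\tau$ in $\HH$ and pairs $(C_i,U_i)$ of orders $N=N_i\to\infty$. Assume that the maxima of $|\kappa|$ for $\tau$ are nondegenerate, and that the lattices $L_i=\sqrt N\Lambda_{C_i}$ converge to a lattice $L$. Write $U_i=u_i+C_i$. Let $\pm z_i$ be the maximum points for $\tau_i$, with $z_i\to z_0$. By nondegeneracy, for large $i$ we have $2z_i=0$ if and only if $2z_0=0$. In formulas with an index $i$, the symbols $\kappa$, $Y$, and $\pair\cdot\cdot$ refer to $\tau_i$.

Fix a small $r_0>0$. Define
\[
 \varphi_i(\zeta)=e^{-\pi i\sqrt N\pair{z_i}\zeta}\bigl(\kappa(z_i+\zeta/\sqrt N)/\kappa(z_i)\bigr)^N
\]
for $|\zeta|\le r_0\sqrt N$, and $\varphi_i=0$ elsewhere. By \eqref{E:local}, the $|\varphi_i|$ are bounded by a fixed Gaussian, and $\varphi_i$ tends to $\varphi(\zeta)=\exp\bigl(\frac\pi{2Y}(\alpha\zeta^2-|\zeta|^2)\bigr)$. Let
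\[
 Z_i(v)=\int_\C e^{\pi i\pair v\zeta}\varphi_i(\zeta)\,\overline{H_{L_i}(\zeta+v)}\,d^2\zeta,
\]
and define $Z$ in the same way from $\varphi$ and $L$. Then $|Z_i|$ is $L_i$-periodic. By dominated convergence, $Z_i\to Z$ locally uniformly, together with first derivatives. Split the integral $(\kappa^N,h_{U_i})$ into the discs of radius $r_0$ about $\pm z_i$ and their complement. Lemma~\ref{L:eigen}(b) gives
\begin{equation}\label{E:Gaussian}
 (\kappa^N,h_{U_i})=\frac{|\kappa(z_i)|^N}{NY}\Bigl(\epsilon_iZ_i\bigl(\sqrt N(z_i-u_i)\bigr)+\epsilon_i'Z_i\bigl(\sqrt N(z_i+u_i)\bigr)+O(e^{-cN})\Bigr),
\end{equation}
where $c>0$ and $|\epsilon_i|=|\epsilon_i'|=1$, and the second term is omitted if $2z_0=0$. The error is uniform in $U_i$.

The function $Z$ is a Zak transform of a Gaussian, and the next lemma is familiar in time-frequency analysis.

\begin{lemma}\label{L:Zak}
The zero set of $Z$ is $L$, and the differential of $Z$ at $0$ is invertible.
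\end{lemma}

\begin{proof}
Suppose that $Z$ were identically zero. Then $Z_i\to0$ uniformly. Summing the squared absolute value of \eqref{E:Gaussian} over the $N$ choices of $U_i$ would give $\|\kappa^N\|^2=o(|\kappa(z_i)|^{2N}/N)$, which contradicts \eqref{E:local}.

Substituting $\zeta-v$ for $\zeta$ in the integral shows that
\[
 Z(v)=\varphi(v)\,\Psi(\bar v-\alpha v),\qquad \Psi(w)=\int_\C e^{\pi w\zeta/Y}\varphi(\zeta)\overline{H_L(\zeta)}\,d^2\zeta .
\]
Here $\Psi$ is entire, and $v\mapsto\bar v-\alpha v$ is an orientation-reversing isomorphism because $|\alpha|<1$. For $l\in L$ we have $Z(v+l)=\pm e^{-\pi i\pair lv}Z(v)$, so $Z$ has winding number $-1$ around a period parallelogram. Hence $\Psi$ has exactly one zero, a simple one, in the image of that parallelogram. Finally, $Z(0)=0$ since $\varphi$ is even and $H_L$ is odd.
\end{proof}

Let $\Omega'$ be the set of $j$-invariants for which $2z_0=0$ and the maximum is nondegenerate. It is open, and it is nonempty by Theorem~\ref{T:LW}(c).

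\begin{proposition}\label{P:three}
If $j(E)\in\Omega'$ and $\calK\subset\C$ is compact, then $E$ has only finitely many exceptional subgroups $C$ with $j(E/C)\in\calK$.
\end{proposition}

\begin{proof}
Write $E=E_\tau$, and suppose that $\Theta_{C_i,U_i}(\tau)=0$ for infinitely many such $C_i$. The lattices $L_i$ have fixed covolume and their $j$-invariants lie in $\calK$, so we may assume that they converge. Let $u_i\in\C$ be a point above $U_i$ nearest to $z_0$. Then $w_i=\sqrt N(z_0-u_i)$ is bounded, and $0$ is a point of $L_i$ nearest to it.

We have $z_0\notin U_i$. Otherwise $N(R-z_0)$ would be the sum of the points of $C_i$. But $R-z_0$ has order $2$, whereas that sum is zero for odd $N$ and nonzero for even $N$. Since $z_0-u_i\in\frac1{2N}\Lambda$, we get $|w_i|\gg N^{-1/2}$.

Each $\varphi_i$ is even, so $Z_i(0)=0$. Lemma~\ref{L:Zak} and the $C^1$ convergence of $Z_i$ then give $|Z_i(w_i)|\gg|w_i|\gg N^{-1/2}$. So \eqref{E:Gaussian} is nonzero for large $i$, a contradiction.
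\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
If $j(E)$ is transcendental, apply Proposition~\ref{P:polynomial}. If it is algebraic and $E$ has no CM, apply Theorem~\ref{T:uniform} and Serre's theorem.

The CM $j$-invariants of a given discriminant form one Galois orbit. These orbits become equidistributed for the hyperbolic probability measure as the discriminant grows; see \cite{Duke}, and \cite{CU} for nonmaximal orders. So the set $\calJ$ of CM $j$-invariants with no conjugate in $\Omega'$ is finite.

Let $j(E)\notin\calJ$ be a CM invariant of degree $d$. After conjugating, we may assume that $j(E)\in\Omega'$. By equidistribution again, there is a compact $\calK\subset\C$ such that for every CM invariant, the proportion of its conjugates lying outside $\calK$ is less than $1/d$. The stabilizer of $j(E)$ in $\Gal(\overline\Q/\Q)$ has index $d$. So for each exceptional $C$, some element of this stabilizer moves $j(E/C)$ into $\calK$. This produces an exceptional subgroup $C'\subset E$ of the same order with $j(E/C')\in\calK$. Proposition~\ref{P:three} bounds that order.
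\end{proof}

\section{The limit measure}\label{S:measure}

\begin{lemma}\label{L:measure}
The distribution $\nu=\frac{12}\pi\Delta m$ is a probability measure without atoms. Its support is $\overline\Omega$, and it equals $24\,|dr\wedge ds|$ on $\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function
\[
 f(r,s,\tau)=g(r+s\tau)+\pi is(r+s\tau)-\log\eta(\tau)
\]
is holomorphic in $\tau$, and $m=\max_{r,s}\re f$ by \eqref{E:Green}. So $m$ is continuous and subharmonic. As $j\to\infty$ we have $m=\frac1{24}\log|j|+o(1)$. This proves the first claim. Off $\overline\Omega$, the real coordinates of $z_0$ are locally constant, so $m$ is harmonic there.

Put $A=g'(r+s\tau)+2\pi is$. Then
\[
 df=A\,(dr+\tau\,ds)+\pi i(r\,ds-s\,dr)+f_\tau\,d\tau,
\]
and the critical points of $|\kappa|$ are given by $A=0$. Where $A=0$, the heat equation $\vartheta''=4\pi i\,\partial_\tau\vartheta$ gives $A_\tau=g'''/4\pi i$, which is nonzero away from $E[2]$. Together with Theorem~\ref{T:LW}(b) and the implicit function theorem, this shows that $\Omega$ is open, and that above $\Omega$ the real coordinates of $z_0$ define a local diffeomorphism $\tau\mapsto(r,s)$. On its graph, the formula for $df$ gives $2\,\partial m=f_\tau\,d\tau$, and then $d^2f=0$ gives $\partial\bar\partial m=\pi i\,dr\wedge ds$. Therefore $\nu=\frac{24i}\pi\partial\bar\partial m=24\,ds\wedge dr$, and this form vanishes nowhere.
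\end{proof}

Use real coordinates to view each pair $(C,u+C)$ in the square torus. For $\epsilon>0$, call the pair \defi{$\epsilon$-regular} if the nonzero vectors of $\Lambda_C$, and all vectors of $2u+\Lambda_C$, have length at least $\epsilon/\sqrt N$.

\begin{lemma}\label{L:regular}
As $N\to\infty$, the proportion of pairs that are not $\epsilon$-regular is $O(\epsilon^2)+o(1)$.
\end{lemma}

\begin{proof}
The quotients of a fixed elliptic curve by its cyclic subgroups of order $N$ become equidistributed for the hyperbolic measure \cite{COU}. This bounds the proportion of $C$ that fail the first condition. For fixed $C$, the $N$ cosets $U$ partition a translate of $E[N]$. If $U$ fails the second condition, it meets a disc of radius $\epsilon/(2\sqrt N)$ about one of four fixed representatives of $\frac12\Lambda_C/\Lambda_C$. These discs contain $O(\epsilon^2N+1)$ points of the translate.
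\end{proof}

\begin{lemma}\label{L:potential}
Fix $\epsilon>0$. For any sequence of $\epsilon$-regular pairs of orders $N=N_i\to\infty$, the functions $m_i=\frac1N\log|\Theta_{C_i,U_i}/\eta^{N-1}|$ converge to $m$ in $L^1_{\mathrm{loc}}(\HH)$.
\end{lemma}

\begin{proof}
It suffices to find a subsequence with this property. By regularity, we may assume that the lattices $\sqrt N\Lambda_{C_i}$ converge in real coordinates. By \eqref{E:inner} and \eqref{E:Green}, $m_i\le m+o(1)$ locally uniformly.

Let $\tau$ be a point at which the maxima are nondegenerate. Such points are dense: by Theorem~\ref{T:LW}(b) a degenerate maximum has $2z_0=0$, and by Theorem~\ref{T:LW}(c) this degeneracy is a nontrivial real analytic condition on $\tau$. We claim that $m_i(\tau_i)\to m(\tau)$ for some sequence $\tau_i\to\tau$.

If $2z_0=0$, take $\tau_i=\tau$. Regularity keeps $\sqrt N(z_0-u_i)$ away from $L_i$. By Lemma~\ref{L:Zak}, the expression in parentheses in \eqref{E:Gaussian} is bounded away from $0$, which proves the claim.

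If $2z_0\ne0$, we make one of the two terms in \eqref{E:Gaussian} disappear. The cosets $U_i$ become dense in the torus, and $\tau\mapsto(r,s)$ is a local diffeomorphism, so we can choose $\tau_i\to\tau$ with $z_i\in U_i$. Take $u_i=z_i$. The first term of \eqref{E:Gaussian} tends to $0$. The second has absolute value $|Z_i(2\sqrt Nu_i)|$, which is bounded away from $0$ by regularity and Lemma~\ref{L:Zak}. Again the claim follows.

The $m_i$ are subharmonic and locally uniformly bounded above, and they do not tend to $-\infty$ locally uniformly. By \cite[Theorem~4.1.9]{Hormander}, a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $m_\infty$, and $\limsup m_i(\tau_i)\le m_\infty(\tau)$ whenever $\tau_i\to\tau$. We have $m_\infty\le m$. The claim gives $m_\infty\ge m$ on a dense set, and hence everywhere, by upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equidistribution}]
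Let $\nu_N=24D_N/(N^2\psi(N))$. By Proposition~\ref{P:polynomial}, its mass is at most $1$. Its pullback to $\HH$ is the average, over all pairs $(C,U)$, of the positive measures
\[
 \frac{12}{\pi N}\,\Delta\log|\Theta_{C,U}/\eta^{N-1}| .
\]
Discard the pairs that are not $\epsilon$-regular, apply Lemmas \ref{L:regular} and~\ref{L:potential}, and let $\epsilon\to0$. This shows that every vague limit point $\nu'$ of the $\nu_N$ satisfies $\nu'\ge\nu$. Since $\nu$ has mass $1$, we get $\nu'=\nu$. So the mass of $\nu_N$ tends to $1$, and $\nu_N\to\nu$ weakly. The remaining assertions are in Lemma~\ref{L:measure}.
\end{proof}

\section{General position}\label{S:general position}

Let $p$ be an odd prime, and let $E$ have good supersingular reduction over a finite unramified extension $K$ of $\Q_p$. Let $\mathfrak o$ be the valuation ring of $K(E[p])$, with valuation $v$ normalized by $v(p)=1$. Let $\mathscr E$ be the smooth model of $E$ over $\mathfrak o$, and let $\mathscr R$ be its local ring at the generic point of the special fiber. Let $\omega$ be a N\'eron differential defined over $K$. The derivation $\partial=d/\omega$ preserves $\mathscr R$. Scale each $s_P$, for $P\in E[p]$, to be a unit of $\mathscr R$.

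The homomorphism in the next lemma is the classical logarithmic differential that underlies the Hodge--Tate map; compare \cite{Coleman}.

\begin{lemma}\label{L:dlog}
There is a homomorphism $P\mapsto c_P$ from $E[p]$ to $\mathfrak o/p\mathfrak o$ such that $\partial s_P\equiv c_Ps_P\pmod{p\mathscr R}$. If $P\ne O$, then $v(c_P)=p/(p^2-1)$.
\end{lemma}

\begin{proof}
Near any point of the special fiber, $s_P=wf^p$, where $w$ is a unit and $f\in\mathscr R^\times$ is a local equation for the difference of the sections $P$ and $O$. Thus $\partial s_P/s_P\equiv\partial w/w$ modulo $p$. So $\partial s_P/s_P$ reduces to a regular function on $\mathscr E\otimes\mathfrak o/p\mathfrak o$, which is a constant $c_P$. The quotient $s_{P+Q}/(s_Ps_Q)$ is a constant times a $p$th power, so $c_{P+Q}=c_P+c_Q$.

Let $t$ be the local parameter at $O$ obtained by truncating the formal logarithm below degree $p$. Then $\omega=(1+ht^{p-1}+O(t^p))\,dt$, where $h\in K$ lifts the Hasse invariant. Since $K$ is unramified, $p$ divides $h$. For the same reason, $[p](t)/t$ is a unit times an Eisenstein polynomial of degree $p^2-1$. So for $P\ne O$, the element $t_P=t(P)$ has valuation $1/(p^2-1)$.

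Write $s_P=t^{-p}(t-t_P)^pw(t)$ with $w\in\mathfrak o[[t]]^\times$; we may assume that $w(0)=1$. Write $w\omega=\sum b_kt^k\,dt$. The congruence $dw\equiv c_Pw\omega$ gives $b_{p-1}\equiv c_P^{p-1}/(p-1)!\pmod p$. The only pole of $s_P\omega$ is $O$, so its residue there vanishes:
\[
 \sum_{k=0}^{p-1}\binom pk(-t_P)^{p-k}b_{p-1-k}=0 .
\]
The term with $k=p-1$ is $-pt_P$, and the terms with $0<k<p-1$ have larger valuation. Hence $v(t_P^pb_{p-1})=v(pt_P)$, that is, $v(b_{p-1})=p/(p+1)$. This is less than $1$, so it equals $(p-1)v(c_P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general position}]
Let $E$ be as above, and lift each $c_P$ to $\mathfrak o$. Suppose that $\sum_{P\in S}a_Ps_P=0$ is a nontrivial relation with $\#S=p$. We may assume that all $a_P$ lie in $\mathfrak o$ and that some $a_Q$ is a unit. Applying the operator $\prod_{P\in S\setminus\{Q\}}(\partial-c_P)$ gives
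\[
 a_Qs_Q\prod_{P\in S\setminus\{Q\}}(c_Q-c_P)\equiv0\pmod{p\mathscr R}.
\]
By Lemma~\ref{L:dlog}, the product has valuation $p/(p+1)<1$, a contradiction.

Such curves $E$ exist, since one can lift a supersingular curve over $\mathbb F_{p^2}$. The condition that some $p$ of the $s_P$ be dependent is closed on the modular curve $Y(p)$, which is finite over the $j$-line. So it defines a proper closed subset of the $j$-line over $\Q$, and such a subset is finite.
\end{proof}

\section{Examples}\label{S:examples}

\begin{example}\label{E:j=0}
Let $j(E)=0$, and let $\iota$ be an automorphism of order $3$. For $k\ge0$, the kernel $C$ of $\sqrt{-3}\,(2+\sqrt{-3})^k$ is cyclic of order $N=3\cdot7^k$, and $\iota C=C$. Since $N$ is odd, there is a function $f$ with divisor $N\cdot O-\sum_{P\in C}P$. Its translates by the points of $C$ are nonzero multiples of the $s_Pf$. Their sum descends to a function on $E/C$ with at most one simple pole, so it is constant. But $f$ vanishes to order $N-1\not\equiv0\pmod3$ at $O$, so $\iota^*$ multiplies $f$, and hence the sum, by a primitive cube root of unity. The sum is therefore $0$, and $C$ is exceptional. So the set $\calJ$ of Theorem~\ref{T:finite} must contain $0$.
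\end{example}

\begin{example}
A CM invariant of even discriminant $D$ is conjugate to $j(\sqrt D/2)$, which lies in $\Omega'$ by Theorem~\ref{T:LW}(c). So every CM curve of even discriminant has only finitely many exceptional subgroups. This includes the curve with $j=1728$. We do not know whether $\calJ$ can be taken to be $\{0\}$.
\end{example}

\begin{example}
The exceptional $j$-invariants for $N=5$ are $1600$ and $-25/2$ \cite[\S10]{BJPSW}. Neither is a CM invariant. So the conclusion of Corollary~\ref{C:almost all} does not extend to all non-CM curves over $\Q$.
\end{example}

\begin{thebibliography}{BJPSW21}

\bibitem[BE16]{BE} W.~Bergweiler and A.~Eremenko, \emph{Green's function and anti-holomorphic dynamics on a torus}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2911--2922.

\bibitem[BJPSW21]{BJPSW} B.~W. Brock, B.~W. Jordan, B.~Poonen, A.~J. Scholl, and J.~L. Wetherell, \emph{Linear independence in linear systems on elliptic curves}, Comment. Math. Helv. \textbf{96} (2021); arXiv:2005.05473.

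\bibitem[CFL25]{CFL} Z.~Chen, E.~Fu, and C.-S. Lin, \emph{Green functions, Hitchin's formula and curvature equations on tori}, arXiv:2508.17604.

\bibitem[COU01]{COU} L.~Clozel, H.~Oh, and E.~Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem[CU04]{CU} L.~Clozel and E.~Ullmo, \emph{\'Equidistribution des points de Hecke}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 193--254.

\bibitem[Col84]{Coleman} R.~F. Coleman, \emph{Hodge--Tate periods and $p$-adic abelian integrals}, Invent. Math. \textbf{78} (1984), 351--379.

\bibitem[Duk88]{Duke} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem[H\"or90]{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

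\bibitem[Jon10]{Jones} N.~Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1547--1570.

\bibitem[LPW05]{LPW} J.~Lawrence, G.~E. Pfander, and D.~Walnut, \emph{Linear independence of Gabor systems in finite dimensional vector spaces}, J. Fourier Anal. Appl. \textbf{11} (2005), 715--726.

\bibitem[LW10]{LW10} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. (2) \textbf{172} (2010), 911--954.

\bibitem[LW17]{LW17} C.-S. Lin and C.-L. Wang, \emph{On the minimality of extra critical points of Green functions on flat tori}, Int. Math. Res. Not. (2017), doi:10.1093/imrn/rnw176.

\bibitem[Mal15]{Malikiosis} R.-D. Malikiosis, \emph{A note on Gabor frames in finite dimensions}, Appl. Comput. Harmon. Anal. \textbf{38} (2015); arXiv:1304.7709.

\bibitem[Rav25]{Raveh} R.~Raveh, \emph{Zeros of theta functions associated with self-dual lattices}, arXiv:2509.06128.

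\bibitem[Rud05]{Rudnick} Z.~Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005); arXiv:math/0506267.

\bibitem[Ser72]{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\end{thebibliography}

\end{document}
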